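\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eigen}{\mathcal{E}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\frakt}{\mathfrak{t}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sm}{\setminus}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{A direct diagonalization of the $q$-deformed random-to-random family}
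\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brauner, Commins, Grinberg and Saliola showed that the $k$-random-to-random
shuffles in the Type $A$ Iwahori--Hecke algebra commute, found a closed formula
for their eigenvalues, proved that these lie in $\ZZ_{\geq 0}[q]$, and identified
the second-largest one. We give a short proof of all four statements, including
the eigenvalue multiplicities. An orthogonality argument shows that every module
is spanned by certain lifted vectors, and on these vectors each shuffle reduces
to a single product of shifted Jucys--Murphy elements. The representation theory
we use is the seminormal form and Pieri's rule. No earlier result on shuffles is
assumed.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{$k$-random-to-random shuffle} pulls $k$ random cards out of a deck of
$n$ and puts them back in random places. Reiner--Saliola--Welker \cite{RSW}
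discovered that, for fixed $n$, these shuffles commute. Their eigenvalues were
determined by Dieker--Saliola \cite{DS} for $k=1$, and recursively by
Lafreni\`ere \cite{Laf} for all $k$. Axelrod-Freed--Brauner--Chiang--Commins--Lang
\cite{ABCCL} carried the case $k=1$ over to the Hecke algebra $\HH_n(q)$, and
Brauner--Commins--Grinberg--Saliola \cite{BCGS} did the same for the whole
family $\R_{n,k}(q)$, whose definition is recalled in \S~\ref{ssec.shuffles}.

The purpose of this paper is to give a simpler proof of the main theorem of
\cite{BCGS}. To state it, call a skew shape $\lambda\sm\mu$ a \emph{horizontal
strip} if each column contains at most one of its cells, and call $s-r$ the
\emph{content} of the cell in row $r$ and column $s$. If $|\lambda|=n$ and the
strip has contents $c_1,\ldots,c_m$, put
\begin{equation}\label{eq:defE}
\eigen^{(k)}_{\lambda\sm\mu}(q):=\sum_{s=0}^k e_s(\mathsf X)\,h_{k-s}(\mathsf Y),
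\qquad
\begin{aligned}
\mathsf X&:=\big(q^{n-k+1}[c_i]_q : 1\leq i\leq m\big),\\
\mathsf Y&:=\big(q^{n-k+1-\ell}[\ell]_q : |\mu|<\ell\leq n-k+1\big),
\end{aligned}
\end{equation}
where $e_s$ and $h_s$ are the elementary and complete symmetric polynomials.
Let $f^\lambda$ count the standard tableaux of shape $\lambda$, and define
integers $d^\mu$ by the unitriangular system
\begin{equation}\label{eq:defd}
f^\lambda=\sum_{\mu\,:\ \lambda\sm\mu\text{ is a horizontal strip}} d^\mu
\qquad\text{for all partitions }\lambda.
\end{equation}
These are the desarrangement numbers used in \cite{BCGS}; see
Remark~\ref{rmk:desarr}.

\begin{maintheorem}[\cite{BCGS}]\label{thm:main}
Let $0\leq k\leq n$.
\begin{enumerate}[itemsep=1ex]
\item \textsf{Commutativity (Corollary~\ref{cor:main}):} The elements
$\R_{n,0}(q),\ldots,\R_{n,n}(q)$ commute with each other.
\item \textsf{Positivity (Proposition~\ref{prop:positive}):} Each
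$\eigen^{(k)}_{\lambda\sm\mu}(q)$ belongs to $\ZZ_{\geq0}[q]$. It is nonzero
exactly when $k\leq|\lambda\sm\mu|$.
\item \textsf{Spectrum (Corollary~\ref{cor:main}):} Right multiplication by
$\R_{n,k}(q)$ on $\HH_n(q)$ has characteristic polynomial
\[
\prod_{\lambda\sm\mu}\Big(x-\eigen^{(k)}_{\lambda\sm\mu}(q)\Big)^{f^\lambda d^\mu},
\]
where $\lambda\sm\mu$ runs over the horizontal strips with $|\lambda|=n$.
\item \textsf{The two largest eigenvalues (Theorem~\ref{thm:largest}):} Let
$q\in\RR_{>0}$, $n\geq2$ and $k\geq1$. The largest eigenvalue of $\R_{n,k}(q)$
is simple, and the largest and second-largest eigenvalues are
\[
\eigen^{(k)}_{(n)\sm\varnothing}(q)=[k]!_q\qbinom nk_q^2
\qquad\text{and}\qquad
\eigen^{(k)}_{(n-1,1)\sm(1,1)}(q)=[k]!_q\qbinom{n-2}k_q\qbinom{n+1}k_q .
\]
\end{enumerate}
\end{maintheorem}

We prove (1)--(3) over $\ZZ[q]$. Hence (1) and (3) hold for every value of $q$
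in every commutative ring, including $q=0$ and roots of unity.

The simplest earlier proof that we know is the one in \cite{BCGS}. It first
establishes a recursion linking $\R_{n,k}$ to $\R_{n-1,k}$ and $\R_{n-1,k-1}$,
which gives commutativity by induction. To obtain the spectrum, it applies this
recursion to the eigenbasis of $\R_{n,1}$ from \cite[Theorem~7.2]{ABCCL}. That
eigenbasis is the central construction of \cite{ABCCL}. It rests on a
straightening lemma for seminormal units in word modules, and on a dimension
count coming from a Markov chain on flags over a finite field. Our proof uses
neither the recursion nor the eigenbasis theorem.

\subsection*{Outline of Proof Strategy}
Write $\B_i$ and $\B_i^*$ for the bottom-to-random and random-to-bottom elements
of $\HH_i(q)$, and $J_i$ for the Jucys--Murphy elements. For a right
$\HH_n(q)$-module $V$ and $0\leq j\leq n$, set
\begin{equation}\label{eq:defUP}
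U_j:=\{w\in V : w\B_j^*=0\text{ and } wT_i=qw\text{ for } j<i<n\},
\qquad
\PP_j:=\B_{j+1}\B_{j+2}\cdots\B_n .
\end{equation}
We call $w\PP_j$ the \emph{lift} of $w\in U_j$. Everything is deduced from the
following two facts.

\begin{maintheorem}\label{thm:lift}
Let $q\in\RR_{>0}$, and let $V$ be a finite-dimensional real right
$\HH_n(q)$-module.
\begin{enumerate}[itemsep=1ex]
\item \textsf{Decomposition (Proposition~\ref{prop:decomp}):} Each vector of $V$
can be written uniquely as $\sum_{j=0}^n w_j\PP_j$ with $w_j\in U_j$.
\item \textsf{Product formula (Proposition~\ref{prop:product}):} For $w\in U_j$
and $0\leq k\leq n$,
\[
w\,\PP_j\,\R_{n,k}(q)=\qbinom{n-j}{k}_q\; w
\Bigg(\prod_{i=n-k+1}^n\big([j+1]_q+q^{j+1}J_i\big)\Bigg)\PP_j .
\]
\end{enumerate}
\end{maintheorem}

The horizontal strips come from applying Pieri's rule to the condition $wT_i=qw$.
The closed form \eqref{eq:defE} comes from expanding the $q$-binomial coefficient
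in Theorem~\ref{thm:lift}(2) into monomials and, for each monomial, moving the
$J_i$ to new indices. This turns the product into a symmetric polynomial in
$J_{j+1},\ldots,J_n$. Positivity and the inequalities between eigenvalues can
then be seen term by term.

Several ingredients have precedents. Building eigenvectors from kernel vectors
of smaller decks is the method of \cite{DS,Laf,ABCCL}; according to \cite{BCR},
it goes back to Reiner and Wachs. For $q=1$, the filtration by kernels that
underlies Theorem~\ref{thm:lift}(1) is studied in \cite[Chapter~VI]{RSW}, and
vectors like those of $U_j$ occur as random-to-top eigenvectors in
\cite{Pang,BCR}. Jucys--Murphy elements were brought into the problem by
\cite{ABCCL}, to whom Lemma~\ref{lem:relations}(b) is due.
Lemma~\ref{lem:lower} is the form taken on $U_j$ by the commutation identities of
\cite[\S~3.2]{BCGS}. We prove all of these from scratch. The parts we believe to
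be new are the proof of completeness by orthogonality, the product formula, and
the passage from it to \eqref{eq:defE}.

\subsection*{Organization of the paper}
\begin{itemize}[topsep=1ex,itemsep=1ex]
\item Section~\ref{sec.background} defines the shuffles, proves two relations
between the $\B_i$, and states the representation theory that we need.
\item Section~\ref{sec.lifts} proves Theorem~\ref{thm:lift}.
\item Section~\ref{sec.spectra} deduces Theorem~\ref{thm:main}.
\end{itemize}

\subsection*{Notation}
We fix $n$ and drop $q$ from all symbols. Thus $[a]=(1-q^a)/(1-q)$ for
$a\in\ZZ$ (read as $a$ when $q=1$), $[k]!=[1][2]\cdots[k]$, and
$\qbinom mk=[m][m-1]\cdots[m-k+1]/[k]!$, which vanishes for $k>m\geq0$.

\section{Background and key definitions}\label{sec.background}

We recall the Hecke algebra in \S~\ref{ssec.hecke}, the shuffles in
\S~\ref{ssec.shuffles}, and the Specht modules in \S~\ref{ssec.specht}. The facts
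quoted without proof in this section are textbook material; see
\cite[Chapters~1 and~3]{Mathas}.

\subsection{The Hecke algebra}\label{ssec.hecke}
The algebra $\HH_n$ has generators $T_1,\ldots,T_{n-1}$ and relations
\[
(T_i-q)(T_i+1)=0,\qquad T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1},\qquad
T_iT_l=T_lT_i\quad(|i-l|>1).
\]
It has a standard basis $(T_\sigma)_{\sigma\in\symm_n}$ and an anti-involution
$h\mapsto h^*$ fixing each $T_i$. We regard
$\HH_0\subseteq\HH_1\subseteq\cdots\subseteq\HH_n$, so that $T_i$ commutes with
$\HH_{i-1}$.

For $0\leq j\leq n$, let $W_j\cong\symm_{n-j}$ be the subgroup of $\symm_n$
generated by the transpositions $s_i=(i,i+1)$ with $j<i<n$, and let
$\M_j:=\sum_{\sigma\in W_j}T_\sigma$. Writing $\ell(\sigma)$ for Coxeter length,
we have
\begin{equation}\label{eq:M}
\M_j^*=\M_j,\qquad \M_jT_i=q\M_j\quad(j<i<n),\qquad
\sum_{\sigma\in W_j}q^{\ell(\sigma)}=[n-j]!.
\end{equation}

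When $q$ is invertible, the \emph{Jucys--Murphy elements} $J_i\in\HH_i$ are
given by
\begin{equation}\label{eq:J}
J_1=0,\qquad qJ_{i+1}=T_iJ_iT_i+T_i .
\end{equation}
They commute with each other, and $T_i$ commutes with $J_l$ whenever
$l\notin\{i,i+1\}$ \cite[Proposition~3.26]{Mathas}. In particular, $J_l$ commutes
with $\HH_{l-1}$. For $a\in\ZZ$ we abbreviate
\[
[a+J_i]:=[a]+q^aJ_i,\qquad\text{so that}\qquad [a+b+J_i]=[b]+q^b[a+J_i].
\]
If $J_i$ scales a vector by $[c]$, then $[a+J_i]$ scales it by $[a+c]$.

\subsection{The shuffles}\label{ssec.shuffles}
Let $\B_i:=\sum_{l=1}^iT_{i-1}T_{i-2}\cdots T_l\in\HH_i$. With the convention
$T_0:=0$, this means
\begin{equation}\label{eq:B}
\B_0=0,\qquad \B_{i+1}=1+T_i\B_i,\qquad \B_{i+1}^*=1+\B_i^*T_i\qquad(0\leq i<n).
\end{equation}
Recall that $\PP_j=\B_{j+1}\cdots\B_n$; in particular $\PP_n=1$. The element
$\PP_{n-k}$ is called $\B_{n,k}$ in \cite{BCGS}, and the
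\emph{$k$-random-to-random shuffle} is
\[
\R_{n,k}:=\frac1{[k]!}\,\PP_{n-k}^*\,\PP_{n-k}\qquad(0\leq k\leq n).
\]
The division by $[k]!$ is justified after the following lemma.

\begin{lem}\label{lem:relations}
Let $0\leq i<n$.
\begin{enumerate}
\item[(a)] We have $T_i\B_i\B_{i+1}=q\B_i\B_{i+1}$.
\item[(b)] If $q$ is invertible, then
$\B_{i+1}\B_{i+1}^*=\B_i^*T_i\B_i+[i+1+J_{i+1}]$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $i$. For $i=0$ the claims read $0=0$ and $1=1$. Let
$i\geq1$, and write $T=T_i$ and $S=T_{i-1}$. Then $TST=STS$, the element $T$
commutes with $\B_{i-1}$ and $\B_{i-1}^*$, and $\B_i=1+S\B_{i-1}$.

(a) By \eqref{eq:B},
\[
\B_i\B_{i+1}=\B_i+(1+S\B_{i-1})T\B_i=(1+T)\B_i+ST\,\B_{i-1}\B_i .
\]
Left multiplication by $T-q$ kills the first term. It kills the second by
induction, since $(T-q)ST=ST(S-q)$.

(b) By \eqref{eq:B} and induction,
\[
\B_{i+1}\B_{i+1}^*=1+T\B_i+\B_i^*T+\B_{i-1}^*\,TST\,\B_{i-1}+T[i+J_i]T .
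\]
The fourth term equals $\B_{i-1}^*STS\B_{i-1}=(\B_i^*-1)T(\B_i-1)$, so the first
four terms add up to $\B_i^*T\B_i+1+T$. By \eqref{eq:J}, the last term is
\[
[i]\big((q-1)T+q\big)+q^i(qJ_{i+1}-T)=[i+1+J_{i+1}]-1-T. \qedhere
\]
\end{proof}

Since $T_i$ commutes with $\B_{j+1}\cdots\B_{i-1}$, part (a) gives
\begin{equation}\label{eq:TP}
T_i\PP_j=q\PP_j\qquad\text{for } j<i<n .
\end{equation}
Working over $\ZZ[q]$, compare the coefficients of $T_\sigma$ on both sides of
\eqref{eq:TP}, where $\ell(s_i\sigma)>\ell(\sigma)$. This shows that $T_\sigma$
and $T_{s_i\sigma}$ have the same coefficient in $\PP_j$. So the coefficients of
$\PP_j$ are constant on the cosets $W_j\sigma$, and $\PP_j=\M_jX$ for some
$\ZZ[q]$-combination $X$ of the $T_\sigma$ with $\sigma$ shortest in its coset.
By \eqref{eq:M} and \eqref{eq:TP}, we get
$\PP_j^*\PP_j=X^*\M_j\PP_j=[n-j]!\,X^*\PP_j$. Thus $\R_{n,k}$ has coefficients in
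$\ZZ[q]$, and is defined for every $q$ by specialization.

\subsection{Specht modules}\label{ssec.specht}
\textbf{From now on, unless stated otherwise, the ground field is $\RR$ and
$q>0$.} Then $\HH_n$ is semisimple, and as a right module
\begin{equation}\label{eq:regular}
\HH_n\cong\bigoplus_{\lambda\vdash n}(S^\lambda)^{\oplus f^\lambda}.
\end{equation}
The inner product $\langle T_\sigma,T_\tau\rangle=\delta_{\sigma,\tau}q^{\ell(\sigma)}$
on $\HH_n$ is positive definite and satisfies
\begin{equation}\label{eq:adjoint}
\langle vh,v'\rangle=\langle v,v'h^*\rangle\qquad\text{for all }h\in\HH_n .
\end{equation}
By restriction, each $S^\lambda$ has such an inner product. Hence so does every
finite-dimensional module.

The Specht module $S^\lambda$ has a \emph{seminormal basis} $(v_\frakt)$, indexed
by the standard tableaux of shape $\lambda$ \cite{Hoefsmit,Wenzl,Ram}. Let
$c_\frakt(i)$ be the content of the cell of $\frakt$ containing $i$. Then
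\begin{equation}\label{eq:seminormal}
v_\frakt J_i=[c_\frakt(i)]\,v_\frakt,\qquad
v_\frakt T_i=\frac{q^\rho}{[\rho]}\,v_\frakt+\frac{[\rho+1]}{[\rho]}\,v_{s_i\frakt}
\quad\text{with }\rho=c_\frakt(i+1)-c_\frakt(i),
\end{equation}
where $v_{s_i\frakt}:=0$ if exchanging $i$ and $i+1$ makes $\frakt$ nonstandard.
Cutting each tableau into its entries $\leq j$ and its entries $>j$ gives
\begin{equation}\label{eq:branch}
S^\lambda=\bigoplus_{\mu\vdash j,\ \mu\subseteq\lambda}S^\mu\otimes S^{\lambda\sm\mu},
\end{equation}
where $S^{\lambda\sm\mu}$ has a basis indexed by the standard fillings of
$\lambda\sm\mu$ with $j+1,\ldots,n$. By \eqref{eq:seminormal}, the algebra $\HH_j$
acts on the first tensor factors, while the $T_i$ and $J_i$ with $i>j$ act on the
second.

Finally, let $I^{\lambda\sm\mu}:=\{z\in S^{\lambda\sm\mu}: zT_i=qz\text{ for }j<i<n\}$.
\emph{Pieri's rule} says that
\begin{equation}\label{eq:pieri}
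\dim I^{\lambda\sm\mu}=
\begin{cases}1&\text{if $\lambda\sm\mu$ is a horizontal strip,}\\
0&\text{otherwise.}\end{cases}
\end{equation}
For $q=1$ this is the classical rule for the multiplicity of
$S^\mu\otimes S^{(n-j)}$ in $S^\lambda$ \cite[I.(5.16) and I.7]{Macdonald}. It
extends to all $q>0$ because, by \eqref{eq:M}, the dimension is the trace of the
idempotent $\M_j/[n-j]!$ on $S^{\lambda\sm\mu}$. This trace is an integer, and by
\eqref{eq:seminormal} it is continuous in $q$.

\section{Lifted vectors and the product formula}\label{sec.lifts}

In this section, $V$ is a finite-dimensional right $\HH_n$-module, equipped with
an inner product satisfying \eqref{eq:adjoint}, and $U_j\subseteq V$ is defined
by \eqref{eq:defUP}. We prove the two parts of Theorem~\ref{thm:lift} in
\S~\ref{ssec.decomp} and \S~\ref{ssec.product}.

\subsection{Proof of the decomposition}\label{ssec.decomp}

\begin{prop}\label{prop:decomp}
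The map $\bigoplus_{j=0}^nU_j\to V$ sending $(w_0,\ldots,w_n)$ to
$\sum_jw_j\PP_j$ is a linear isomorphism.
\end{prop}

\begin{proof}
For surjectivity, we show that no $v\neq0$ is orthogonal to the image. Take the
smallest $j\geq0$ for which $w:=v\PP_j^*$ is nonzero; it exists since $\PP_n=1$.
Then $w\B_j^*=0$, by minimality if $j>0$ and because $\B_0=0$ if $j=0$. Applying
$*$ to \eqref{eq:TP} gives $wT_i=qw$ for $j<i<n$. So $w\in U_j$, and
$\langle w\PP_j,v\rangle=\langle w,w\rangle>0$.

For injectivity, note first that each $w\in U_j$ satisfies $w\B_i^*=[i-j]\,w$ for
$j\leq i\leq n$. Indeed, this holds for $i=j$, and if it holds for some $i<n$,
then $w\B_{i+1}^*=w+[i-j]\,wT_i=[i+1-j]\,w$. Consequently,
\[
w\PP_j^*=[n-j]!\,w\qquad\text{and}\qquad w\PP_l^*=0\quad\text{for } l<j .
\]
Now let $(w_0,\ldots,w_n)\neq0$, and take the largest $j$ with $w_j\neq0$. Then
\[
\Big\langle\sum_lw_l\PP_l,\;w_j\Big\rangle
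=\sum_{l\leq j}\langle w_l,\,w_j\PP_l^*\rangle=[n-j]!\,\langle w_j,w_j\rangle>0 .
\qedhere
\]
\end{proof}

\subsection{Proof of the product formula}\label{ssec.product}
We begin with a rule for changing the index of a Jucys--Murphy element.

\begin{lem}\label{lem:slide}
Let $j<i<n$ and $a\in\ZZ$. If $v\in V$ satisfies $vT_i=qv$, then
\begin{align}
v\,[a+J_i]\,T_i&=v\,\big([a+J_{i+1}]-1\big),\label{eq:slide1}\\
v\,[a+J_{i+1}]\,\PP_j&=v\,[a+1+J_i]\,\PP_j .\label{eq:slide2}
\end{align}
\end{lem}

\begin{proof}
From \eqref{eq:J} we get $vJ_iT_i=v(J_{i+1}-1)$. This gives \eqref{eq:slide1},
because $q[a]-q^a=[a]-1$. For \eqref{eq:slide2}, multiply \eqref{eq:slide1} by
$\PP_j$, and use \eqref{eq:TP} and $1+q[a+J_i]=[a+1+J_i]$.
\end{proof}

The next lemma says that $\B_i^*$ undoes one step of a lift, up to a factor. It
is the analogue of the formula $ef^mv=m\,f^{m-1}(h-m+1)v$ for a highest weight
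vector $v$ of $\mathfrak{sl}_2$.

\begin{lem}\label{lem:lower}
Let $w\in U_j$, and set $w^{(i)}:=w\B_{j+1}\cdots\B_i$ for $j\leq i\leq n$. Then
\[
w^{(i)}\B_i^*=[i-j]\;w^{(i-1)}\,[j+1+J_i]\qquad\text{for } j<i\leq n .
\]
\end{lem}

\begin{proof}
For $i=j+1$, this follows from Lemma~\ref{lem:relations}(b) and $w\B_j^*=0$.
Suppose it holds for some $i$ with $j<i<n$, and write $A=[j+1+J_{i+1}]$. By
Lemma~\ref{lem:relations}(b),
\[
w^{(i+1)}\B_{i+1}^*=[i-j]\;w^{(i-1)}[j+1+J_i]\,T_i\B_i+w^{(i)}[i+1+J_{i+1}].
\]
Since $T_i$ commutes with $\HH_{i-1}$, we have $w^{(i-1)}T_i=qw^{(i-1)}$, so
\eqref{eq:slide1} applies to the first term. As $A$ commutes with $\B_i$, the
right-hand side becomes
\[
[i-j]\;w^{(i)}(A-1)+w^{(i)}\big([i-j]+q^{i-j}A\big)=[i+1-j]\;w^{(i)}A .
\qedhere
\]
\end{proof}

\begin{prop}\label{prop:product}
Let $w\in U_j$ and $0\leq k\leq n$. Then
\[
w\,\PP_j\,\R_{n,k}=\qbinom{n-j}k\;w\,\Pi_k\,\PP_j,
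\qquad\text{where}\quad\Pi_k:=\prod_{i=n-k+1}^n[j+1+J_i].
\]
\end{prop}

\begin{proof}
Let $m=n-j$. The element $\Pi_k$ commutes with $\HH_{n-k}$, and in particular
with $\B_{n-k}^*$. For $k\leq m$, applying Lemma~\ref{lem:lower} with
$i=n,n-1,\ldots,n-k+1$ therefore gives
\[
w\PP_j\,\PP_{n-k}^*=w^{(n)}\,\B_n^*\B_{n-1}^*\cdots\B_{n-k+1}^*
=[m][m-1]\cdots[m-k+1]\;w^{(n-k)}\,\Pi_k .
\]
Now write $w^{(n-k)}\Pi_k=w\,\Pi_k\,\B_{j+1}\cdots\B_{n-k}$ and multiply by
$\PP_{n-k}/[k]!$ to obtain the claim. For $k=m$, the displayed vector is a
multiple of $w\Pi_m$, which is killed by $\B_j^*$. Hence
$w\PP_j\PP_{n-k}^*=0$ for $k>m$, and both sides of the claim vanish in that case.
\end{proof}

\section{The spectra of the $\R_{n,k}$}\label{sec.spectra}

We now prove Theorem~\ref{thm:main}. In \S~\ref{ssec.positive} we expand
$\eigen^{(k)}_{\lambda\sm\mu}$ as a positive sum. In \S~\ref{ssec.eigenbasis} we
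obtain the same sum from the product formula, and in \S~\ref{ssec.largest} we use
it to compare eigenvalues. Throughout, $\lambda\sm\mu$ is a horizontal strip with
$|\lambda|=n$, and we write $j=|\mu|$ and $m=n-j$.

\subsection{Proof of positivity}\label{ssec.positive}
Let $\Omega_{m,k}$ be the set of integer sequences $b=(b_1,\ldots,b_k)$ with
$0\leq b_1\leq\cdots\leq b_k\leq m-k$. It is empty exactly when $k>m$. The usual
expansion of the $q$-binomial coefficient over partitions in a box is
\begin{equation}\label{eq:qbinom}
\qbinom mk=\sum_{b\in\Omega_{m,k}}q^{b_1+\cdots+b_k}.
\end{equation}
The following identity is a case of \cite[(6.20)]{MacdonaldSTV}, as noted in
\cite[\S~6.1]{BCGS}.

\begin{lem}\label{lem:super}
For $m,k\geq0$ and commuting variables $x_1,x_2,\ldots$ and $y_0,y_1,\ldots$,
\[
\sum_{b\in\Omega_{m,k}}\ \prod_{r=1}^k\big(x_{r+b_r}+y_{b_r}\big)
=\sum_{s=0}^ke_s(x_1,\ldots,x_m)\,h_{k-s}(y_0,\ldots,y_{m-k}).
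\]
\end{lem}

\begin{proof}
Both sides are $1$ for $k=0$ and $0$ for $k>m$. For $1\leq k\leq m$, both satisfy
\[
G_{m,k}=G_{m-1,k}+(x_m+y_{m-k})\,G_{m-1,k-1}.
\]
On the left, separate the terms with $b_k<m-k$ from those with $b_k=m-k$. The
right side is the coefficient of $t^k$ in
$\prod_{i=1}^m(1+x_it)\big/\prod_{p=0}^{m-k}(1-y_pt)$, and there we substitute
\[
\frac{1+x_mt}{1-y_{m-k}t}=1+\frac{(x_m+y_{m-k})\,t}{1-y_{m-k}t}. \qedhere
\]
\end{proof}

Let $c_1,\ldots,c_m$ be the contents of $\lambda\sm\mu$, in any order. The lists
$\mathsf X$ and $\mathsf Y$ in \eqref{eq:defE} consist of
\begin{equation}\label{eq:xy}
x_i=q^{n-k+1}[c_i]\quad(1\leq i\leq m)\qquad\text{and}\qquad
y_p=q^p[n-k+1-p]\quad(0\leq p\leq m-k).
\end{equation}
Since $x_i+y_p=q^p[n-k+1-p+c_i]$, Lemma~\ref{lem:super} gives
\begin{equation}\label{eq:sum}
\eigen^{(k)}_{\lambda\sm\mu}
=\sum_{b\in\Omega_{m,k}}\ \prod_{r=1}^kq^{b_r}\,\big[n-k+1-b_r+c_{r+b_r}\big].
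\end{equation}
This holds for an indeterminate $q$ as well.

\begin{prop}\label{prop:positive}
Every $q$-integer in \eqref{eq:sum} has a positive argument. Hence
$\eigen^{(k)}_{\lambda\sm\mu}\in\ZZ_{\geq0}[q]$, and this polynomial is nonzero
exactly when $k\leq m$.
\end{prop}

\begin{proof}
From $b_r\leq m-k$ we get $n-k+1-b_r\geq j+1$. The cells above a given cell of the
strip, in its column, all belong to $\mu$. So the cell lies in one of the first
$j+1$ rows, and its content is at least $-j$.
\end{proof}

\begin{example}
Take $\lambda\sm\mu=(3,1,1)\sm(1,1)$ and $k=2$, with $(c_1,c_2,c_3)=(2,1,-2)$.
The sequences $b=(0,0),(0,1),(1,1)$ give
\[
\eigen^{(2)}_{\lambda\sm\mu}=[6][5]+q\,[6][1]+q^2\,[4][1]
=q^9+2q^8+3q^7+5q^6+7q^5+7q^4+6q^3+5q^2+3q+1,
\]
in agreement with the table in \cite[Appendix~A]{BCGS}.
\end{example}

\subsection{A common eigenbasis}\label{ssec.eigenbasis}
For $\mu\vdash j$, let $K^\mu:=\{u\in S^\mu:u\B_j^*=0\}$. Take $V=S^\lambda$. The
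two conditions defining $U_j$ concern different tensor factors in
\eqref{eq:branch}, so by \eqref{eq:pieri},
\begin{equation}\label{eq:Uj}
U_j=\bigoplus_{\substack{\mu\vdash j\\ \lambda\sm\mu\text{ a horizontal strip}}}
U^{\lambda\sm\mu},\qquad
U^{\lambda\sm\mu}:=K^\mu\otimes I^{\lambda\sm\mu},\qquad
\dim U^{\lambda\sm\mu}=\dim K^\mu .
\end{equation}

\begin{theorem}\label{thm:eigen}
If $w\in U^{\lambda\sm\mu}$, then
$w\PP_j\,\R_{n,k}=\eigen^{(k)}_{\lambda\sm\mu}\;w\PP_j$ for all $0\leq k\leq n$.
\end{theorem}

\begin{proof}
For $k>m$, both sides vanish by Propositions~\ref{prop:product}
and~\ref{prop:positive}. So let $k\leq m$.

Suppose that $j<i<n$ and that $g$ is a polynomial in the $J_l$ with
$l\notin\{i,i+1\}$. Then $g$ commutes with $T_i$, so \eqref{eq:slide2} applies to
$v=wg$. In other words, in a product of factors $[a+J_l]$ standing between $w$ and
$\PP_j$, we may replace a factor $[a+J_{i+1}]$ by $[a+1+J_i]$, provided that $i>j$
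and that no other factor involves $J_i$ or $J_{i+1}$.

Fix $b\in\Omega_{m,k}$, and start from $\Pi_k=\prod_{r=1}^k[j+1+J_{n-k+r}]$. For
$r=1,2,\ldots,k$ in turn, lower the index of the $r$-th factor from $n-k+r$ to
$j+r+b_r$. This takes $m-k-b_r\geq0$ steps. Each step is allowed, because the
target indices $j+r+b_r$ exceed $j$ and increase strictly with $r$, while the
factors not yet moved have indices above $n-k+r$. Since
$j+1+(m-k-b_r)=n-k+1-b_r$, we obtain
\[
w\,\Pi_k\,\PP_j=w\Bigg(\prod_{r=1}^k\big[n-k+1-b_r+J_{j+r+b_r}\big]\Bigg)\PP_j .
\]
Multiply by $q^{b_1+\cdots+b_k}$ and sum over $b$. By \eqref{eq:qbinom} and
Proposition~\ref{prop:product}, the result is
\[
w\PP_j\,\R_{n,k}=w\,F\,\PP_j,\qquad\text{where}\quad
F:=\sum_{b\in\Omega_{m,k}}\ \prod_{r=1}^k\big(q^{n-k+1}J_{j+r+b_r}+y_{b_r}\big)
\]
and the $y_p$ are as in \eqref{eq:xy}. By Lemma~\ref{lem:super},
\[
F=\sum_{s=0}^ke_s\big(q^{n-k+1}J_{j+1},\ldots,q^{n-k+1}J_n\big)\,h_{k-s}(\mathsf Y).
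\]
The vector $w$ is a combination of vectors $v_\frakt$ in which $j+1,\ldots,n$ fill
$\lambda\sm\mu$. On each of them, $J_{j+1},\ldots,J_n$ act by
$[c_1],\ldots,[c_m]$ in some order. Hence $wF=\eigen^{(k)}_{\lambda\sm\mu}\,w$.
\end{proof}

\begin{cor}\label{cor:main}
For $q>0$, each $S^\lambda$ has a basis of common eigenvectors of the $\R_{n,k}$,
in which each horizontal strip $\lambda\sm\mu$ contributes $d^\mu$ vectors, with
eigenvalues $\eigen^{(k)}_{\lambda\sm\mu}$. Parts (1) and (3) of
Theorem~\ref{thm:main} hold over $\ZZ[q]$.
\end{cor}

\begin{proof}
Choose a basis of each $U^{\lambda\sm\mu}$. By \eqref{eq:Uj} and
Proposition~\ref{prop:decomp}, the lifts of the chosen vectors form a basis of
$S^\lambda$. By Theorem~\ref{thm:eigen}, they are eigenvectors with the stated
eigenvalues. Counting them shows that the numbers $\dim K^\mu$ solve
\eqref{eq:defd}, so $\dim K^\mu=d^\mu$.

By \eqref{eq:regular}, the $\R_{n,k}$ are therefore simultaneously diagonalizable
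on $\HH_n$. So they commute, and they have the stated characteristic polynomials.
Both assertions are identities between polynomials in $q$, by
\S~\ref{ssec.shuffles} and Proposition~\ref{prop:positive}. As they hold for all
$q>0$, they hold over $\ZZ[q]$.
\end{proof}

\begin{remark}
Commutativity can be seen without computing any eigenvalue. Put
$\varepsilon=\M_j/[m]!$, so that $\PP_j=\varepsilon\PP_j$ by \eqref{eq:TP}. We may
then replace $\Pi_k$ by $\Pi_k\varepsilon$ in Proposition~\ref{prop:product}. The
element $\Pi_k\varepsilon$ acts on the second tensor factors in \eqref{eq:branch}
and preserves the line $I^{\lambda\sm\mu}$, so it is a scalar on
$U^{\lambda\sm\mu}$. Given Theorem~\ref{thm:lift}, the shuffles thus commute
because Pieri's rule is multiplicity-free.
\end{remark}

\subsection{The two largest eigenvalues}\label{ssec.largest}
From \eqref{eq:defd} we read off $d^\varnothing=1$, then $d^{(i)}=0$ for all
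$i\geq1$, and then $d^{(1,1)}=1$. So the strips $(n)\sm\varnothing$ and
$(n-1,1)\sm(1,1)$ both contribute to the spectrum, the first with multiplicity
one. The following theorem therefore gives Theorem~\ref{thm:main}(4).

\begin{theorem}\label{thm:largest}
Let $q>0$, $n\geq2$ and $1\leq k\leq n$. If $d^\mu\neq0$ and
$\lambda\sm\mu\neq(n)\sm\varnothing$, then
\[
\eigen^{(k)}_{\lambda\sm\mu}\ \leq\
\eigen^{(k)}_{(n-1,1)\sm(1,1)}=[k]!\qbinom{n-2}k\qbinom{n+1}k\ <\
\eigen^{(k)}_{(n)\sm\varnothing}=[k]!\qbinom nk^2 .
\]
\end{theorem}

\begin{proof}
List the cells of each strip from right to left. The contents then decrease
strictly, so $c_i\leq\lambda_1-i$. The hypotheses force $\mu$ to have at least two
rows, since $\mu=\varnothing$ would imply $\lambda=(n)$. Therefore $m\leq n-2$ and
$c_i\leq n-1-i$. The strip $(n-1,1)\sm(1,1)$ attains all these bounds, and the
strip $(n)\sm\varnothing$ has $m=n$ and $c_i=n-i$. In \eqref{eq:sum}, all factors
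are positive and increase with the $c_i$, while $m$ enters only through the index
set. Since $\Omega_{m,k}\subseteq\Omega_{n-2,k}\subsetneq\Omega_{n,k}$, both
inequalities follow.

The two special strips lie in the first row, so the $J_i$ with $i>j$ act by
scalars on the corresponding spaces $U^{\lambda\sm\mu}$. These scalars are $[i-1]$
for $(n)\sm\varnothing$, where $j=0$, and $[i-2]$ for $(n-1,1)\sm(1,1)$, where
$j=2$. Comparing Theorem~\ref{thm:eigen} with Proposition~\ref{prop:product} on a
nonzero lift gives
\[
\eigen^{(k)}_{(n)\sm\varnothing}=\qbinom nk\prod_{i=n-k+1}^n[i]
\qquad\text{and}\qquad
\eigen^{(k)}_{(n-1,1)\sm(1,1)}=\qbinom{n-2}k\prod_{i=n-k+1}^n[i+1],
\]
which are the stated values.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}\label{rmk:desarr}
In \cite{BCGS}, the number $d^\mu$ is defined by counting tableaux. The two
definitions are known to agree \cite[Chapter~VI]{RSW}, and we include a short
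check. For a standard tableau, let $p\geq0$ be largest such that $1,\ldots,p$ lie
in the first column. It is a \emph{desarrangement tableau} when $p$ is even. Since
$\sum_{i=0}^p(-1)^i$ is $1$ for even $p$ and $0$ for odd $p$, the number of
desarrangement tableaux of shape $\mu$ is
$\delta^\mu=\sum_{i\geq0}(-1)^if^{\mu\sm(1^i)}$, where $f^{\mu\sm(1^i)}$ counts
standard skew tableaux and is $0$ unless $(1^i)\subseteq\mu$. In terms of Schur
functions, this says
\[
\sum_\mu\delta^\mu s_\mu=\Big(\sum_{i\geq0}(-1)^ie_i\Big)\sum_{r\geq0}h_1^r,
\qquad\text{so}\qquad
\Big(\sum_{i\geq0}h_i\Big)\sum_\mu\delta^\mu s_\mu=\sum_{r\geq0}h_1^r
=\sum_\lambda f^\lambda s_\lambda .
\]
By Pieri's rule, the $\delta^\mu$ solve \eqref{eq:defd}. Hence $\delta^\mu=d^\mu$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABCCL}
I.~Axelrod-Freed, S.~Brauner, J.~H.-H. Chiang, P.~Commins, and V.~Lang.
Spectrum of random-to-random shuffling in the Hecke algebra.
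arXiv:2407.08644, 2024.

\bibitem{BCGS}
S.~Brauner, P.~Commins, D.~Grinberg, and F.~Saliola.
The $q$-deformed random-to-random family in the Hecke algebra.
arXiv:2503.17580, 2025.

\bibitem{BCR}
S.~Brauner, P.~Commins, and V.~Reiner.
Invariant theory for the free left-regular band and a $q$-analogue.
arXiv:2206.11406, 2022.

\bibitem{DS}
A.~B. Dieker and F.~Saliola.
Spectral analysis of random-to-random Markov chains.
\emph{Adv. Math.}, 323:427--485, 2018.

\bibitem{Hoefsmit}
P.~N. Hoefsmit.
\emph{Representations of Hecke algebras of finite groups with BN-pairs of
classical type}.
PhD thesis, University of British Columbia, 1974.

\bibitem{Laf}
N.~Lafreni\`ere.
Eigenvalues of symmetrized shuffling operators.
\emph{S\'em. Lothar. Combin.}, 82B, Article 78, 2019.

\bibitem{MacdonaldSTV}
I.~G. Macdonald.
Schur functions: theme and variations.
\emph{S\'em. Lothar. Combin.}, 28:5--39, 1992.

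\bibitem{Macdonald}
I.~G. Macdonald.
\emph{Symmetric functions and Hall polynomials}.
Oxford University Press, second edition, 1995.

\bibitem{Mathas}
A.~Mathas.
\emph{Iwahori--Hecke algebras and Schur algebras of the symmetric group}.
University Lecture Series 15, American Mathematical Society, 1999.

\bibitem{Pang}
C.~Y.~A. Pang.
Markov chains from descent operators on combinatorial Hopf algebras.
arXiv:1609.04312, 2016.

\bibitem{Ram}
A.~Ram.
Seminormal representations of Weyl groups and Iwahori--Hecke algebras.
\emph{Proc. London Math. Soc. (3)}, 75:99--133, 1997.

\bibitem{RSW}
V.~Reiner, F.~Saliola, and V.~Welker.
Spectra of symmetrized shuffling operators.
\emph{Mem. Amer. Math. Soc.}, 228(1072), 2014.

\bibitem{Wenzl}
H.~Wenzl.
Hecke algebras of type $A_n$ and subfactors.
\emph{Invent. Math.}, 92:349--383, 1988.

\end{thebibliography}

\end{document}
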